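\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local universality by interpolation]{Local universality of zeroes of random polynomials by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local universality theorems of Tao and Vu for the zeroes of flat, elliptic and Kac polynomials, and of their replacement principle. The proof covers the complex and real cases, in the full range of parameters and with polynomial error terms.

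The hard step in earlier proofs is an anti-concentration bound. We obtain it from the Lagrange interpolation formula: if a polynomial is tiny at $d$ suitable points, then $d$ of its coefficients are nearly determined by the others. This argument does not depend on the ensemble, and it reduces universality to two deterministic conditions on the variance.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Models of random polynomials}

This paper concerns the fine-scale distribution of the zeroes of
\begin{equation}\label{model}
f(z)=\sum_{i=0}^n c_i\xi_i z^i
\end{equation}
for large $n$. Here the $c_i$ are deterministic, and the $\xi_i$ are independent copies of an \emph{atom} $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. The classical examples are
\begin{itemize}
\item[(i)] \emph{flat polynomials}, with $c_i=1/\sqrt{i!}$;
\item[(ii)] \emph{(rescaled) elliptic polynomials}, with $c_i=\sqrt{\binom ni n^{-i}}$;
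\item[(iii)] \emph{Kac polynomials}, with $c_i=1$.
\end{itemize}
The variance of $f(z)$ does not depend on the atom, and we denote it by
\[ V(z):=\sum_{i=0}^n|c_iz^i|^2 .\]

\subsection{Correlation functions}

Let $f$ be any random polynomial of degree at most $n$. List its zeroes in $\C$ with multiplicity as $\zeta_1,\zeta_2,\dots$, the list being empty if $f\equiv0$. For a test function $G$ on $\C^k$, put
\[ S_f(G):=\sum_{i_1,\dots,i_k\text{ distinct}}G(\zeta_{i_1},\dots,\zeta_{i_k}). \]
The $k$-point correlation function, which in general is a measure, is defined by $\int_{\C^k}G\rho_f^{(k)}=\E S_f(G)$.

If $f$ has real coefficients, list separately its real zeroes $x_i$ and its zeroes $\zeta^+_j$ in the open upper half-plane, and let $\zeta_j^-$ be the conjugate of $\zeta_j^+$. For $G$ on $\R^k\times\C^l$, put
\[ T_f(G):=\sum_{\pm,\dots,\pm}\ \sum_{i_1,\dots,i_k\text{ distinct}}\ \sum_{j_1,\dots,j_l\text{ distinct}}G(x_{i_1},\dots,x_{i_k},\zeta^\pm_{j_1},\dots,\zeta^\pm_{j_l}), \]
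where the first sum is over all $2^l$ choices of signs. The mixed correlation function is defined by $\int_{\R^k\times\C^l}G\rho_f^{(k,l)}=\E T_f(G)$. These conventions agree with those of \cite{TV}.

To compare two random polynomials $f,\tilde f$ at scale $r$ around centres $\mathbf z=(z_1,\dots,z_k)$, write $G_{\mathbf z,r}(\mathbf w):=G((\mathbf w-\mathbf z)/r)$ and set
\[ D^{(k)}(\mathbf z,r):=\sup_G\big|\E S_f(G_{\mathbf z,r})-\E S_{\tilde f}(G_{\mathbf z,r})\big|. \]
The supremum is over smooth $G$ supported in $\{\max_j|w_j|\le1\}$ with $\|G\|_{C^{2k}}\le1$. For real polynomials and $\mathbf z\in\R^k\times\C^l$, define $D^{(k,l)}(\mathbf z,r)$ in the same way, using $T$ and the $C^{2(k+l)}$ norm.

\subsection{Universality}

Tao and Vu \cite{TV} proved that these discrepancies are $O(n^{-c})$ for each classical ensemble, at the natural local scale, when the two atoms match moments to second order and have bounded $(2+\eps)$-th moments. They derived this from a \emph{replacement principle}, which compares the zeroes of two arbitrary random polynomials through their log-magnitudes. We prove both results here.

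The starting point is that $\frac1{2\pi}\Delta\log|f|$ is the counting measure of the zeroes. The difficulty is the singularity of the logarithm: one must show that $f$ is not extremely small, outside an event whose probability is a large negative power of $n$. For Kac polynomials, \cite{TV} does this with inverse Littlewood--Offord theory and a result from the quantitative theory of Gromov's theorem. Do, O.~Nguyen and Vu \cite{DNV} used a log-integrability theorem of Nazarov, Nishry and Sodin instead.

The simplest quantitative proof that we know of is due to O.~Nguyen and Vu \cite{NV}. They removed the random sampling used in \cite{TV}, and observed that a lower bound for $|f|$ at one point of a disk is enough. They obtain that bound by combining a Hal\'asz-type inequality with the Tur\'an--Nazarov inequality. It is one of five conditions to be checked for each ensemble; the others include a moment bound for the number of zeroes and bounds on derivatives. More recently, Michelen and Yakir \cite{MY} gave a soft proof for Kac polynomials at scale $1/n$ around a fixed point of the unit circle, using a gaussian limit and Esseen's inequality. Their theorem needs only finite variance, a case we do not treat, but it has no rate and does not cover the other scales or ensembles.

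We keep the outline of \cite{NV}: apply Green's formula, truncate the logarithm, and swap the coefficients by Lindeberg's method \cite{Lin}. The argument is simplified in three places.

\begin{itemize}
\item[(i)] \emph{Anti-concentration becomes linear algebra} (Lemma \ref{interp}). Fix all coefficients except those of the $d\approx\log^2n$ terms of largest variance. The values of $f$ at $d$ nearby points then determine the $d$ free coefficients by Lagrange interpolation. If all these values are tiny, each free coefficient lies in a prescribed disk of radius $1/2$, which has probability $e^{-cd}$ at most. No Littlewood--Offord, Hal\'asz, Esseen or Tur\'an--Nazarov inequality is needed, and there is no symmetrization.
\item[(ii)] \emph{One a priori bound suffices}, namely a local $L^1$ bound for $\log|f|$ modulo a harmonic function. It controls both the number of zeroes and the truncation error. Green's formula is applied in all variables at once, so test functions need not be expanded into products.
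\item[(iii)] \emph{Real zeroes need no further hypothesis} in the model \eqref{model}. The level repulsion estimates, which \cite{TV} derives for each ensemble from the Kac--Rice formula, are replaced by one use of the maximum principle (Lemma \ref{repulsion}).
\end{itemize}

Step (i) has several relatives. S\"oze \cite{So} proved a lower bound of the same kind on arcs, by flipping coefficients and applying Tur\'an's lemma; see also Angst, O.~Nguyen and Poly \cite{ANP}. Our interpolation identity amounts to the elementary case of Tur\'an's lemma in which the frequencies are separated. Testing $f$ at several points at once is also the approach of \cite{MY}. In step (iii), the fact that two close zeroes force a small value on a grid is familiar from work on near double roots \cite{NNV,DHV}, and a variant appears in \cite{MY}.

Sections \ref{sec:rep} and \ref{sec:univ} contain the statements. Sections \ref{sec:complex} and \ref{sec:real} prove two comparison estimates, from which Section \ref{sec:repproof} deduces the replacement principle. Sections \ref{sec:verify} and \ref{sec:classical} prove universality, and do not use Section \ref{sec:repproof}. Only textbook facts are assumed. We do not revisit the applications in \cite{TV} to the total number of real zeroes.

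\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le KY$, where $K$ depends only on the parameters declared to be fixed, and $X\asymp Y$ if $X\ll Y\ll X$. The discrepancies are bounded for bounded $n$, so we always take $n$ large. An event has \emph{overwhelming probability} if it fails with probability $O(n^{-A})$ for every fixed $A$. The open disk with centre $z$ and radius $r$ is $B(z,r)$, and $N_\Omega(f)$ is the number of zeroes of $f$ in $\Omega$. Integrals over $\C$ are with respect to area.

We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. We set $\tau(t):=t\chi(t)$ and $\tau(-\infty):=0$.

\section{The replacement principle}\label{sec:rep}

In this section $f,\tilde f$ are random polynomials of degree at most $n$, with no independence assumed.

\begin{theorem}[Replacement principle, complex case]\label{rep}
Fix reals $C,r_0\ge1\ge\alpha>0$ and integers $k,a_0\ge1$, and let $A:=100ka_0/\alpha$. Let $\mathbf z\in\C^k$ and $U:=\bigcup_jB(z_j,20r_0)$. Suppose that the following hold.
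\begin{itemize}
\item[(i)] (Non-degeneracy) $\P(g\equiv0)\le Cn^{-A}$ for $g=f,\tilde f$.
\item[(ii)] (Non-clustering) $\P(N_{B(z_j,r)}(g)>Cn^{1/A}r^2)\le Cn^{-A}$ for $g=f,\tilde f$, each $j$ and each $r\ge1$.
\item[(iii)] (Comparability) If $1\le k'\le n^\alpha$, $w_1,\dots,w_{k'}\in U$, and $F$ is smooth with $|\nabla^aF|\le n^\alpha$ for $0\le a\le a_0$, then
\[ \big|\E F\big((\log|f(w_i)|)_{i\le k'}\big)-\E F\big((\log|\tilde f(w_i)|)_{i\le k'}\big)\big|\le Cn^{-\alpha}. \]
Here $F$ is read as zero if an argument equals $-\infty$.
\end{itemize}
Then $D^{(k)}(\mathbf z,r_0)\ll n^{-\alpha/2}$.
\end{theorem}

\begin{theorem}[Replacement principle, real case]\label{rep-real}
Fix $C,r_0,\alpha,a_0$ as above and integers $k,l\ge0$ with $s:=k+l\ge1$. Let $f,\tilde f$ have real coefficients and let $\mathbf z\in\R^k\times\C^l$. Suppose that (i)--(iii) hold with $A:=200s^2(a_0+2)/\alpha$ and $U:=\bigcup_jB(z_j,100r_0)$, together with the following.
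\begin{itemize}
\item[(iv)] (Weak repulsion) $\rho^{(2,0)}_{\tilde f}(x,y)\le C$ for real $x,y\in U$ with $|x-y|\le1/C$, and $\rho^{(0,1)}_{\tilde f}(w)\le C$ for $w\in U$ with $0<|\Im w|\le1/C$.
\end{itemize}
Then $D^{(k,l)}(\mathbf z,r_0)\ll n^{-\alpha/(6s)}$.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 3.1 of \cite{TV}, where $\alpha$ is called $c_0$. The conclusions there require more derivatives of $G$, and have the smaller exponents $\alpha/4$ and $\alpha/(200(a_0+2)s)$.
\end{remark}

\section{Universality for independent coefficients}\label{sec:univ}

Fix $C\ge1$ and $0<\eps\le1$. In this section $f,\tilde f$ have the form \eqref{model}, with the same $c_i$ and with atoms $\xi,\tilde\xi$ of mean zero and variance one. We assume that
\begin{equation}\label{atoms}
\E|\xi|^{2+\eps},\ \E|\tilde\xi|^{2+\eps}\le C,\qquad
\E(\Re\xi)^a(\Im\xi)^b=\E(\Re\tilde\xi)^a(\Im\tilde\xi)^b\quad(a+b\le2).
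\end{equation}
For real atoms the second condition is automatic.

\subsection{General polynomials}

\begin{definition}[Regular disks]\label{regular}
The disk $B(z,r)$ is \emph{regular} if $r\ge n^{-C}|z|$ and there is a harmonic function $h$ on $B(z,6r)$ such that, for all $w\in B(z,6r)$,
\begin{equation}\label{reg}
C^{-1}\le V(w)e^{-2h(w)}\le C
\qquad\text{and}\qquad
\max_i|c_iw^i|^2\le Cn^{-\eps}V(w).
\end{equation}
\end{definition}

Informally, the first condition in \eqref{reg} says that the disk is of microscopic size, and the second says that no single term dominates $f$.

\begin{theorem}[Two moment theorem]\label{general}
Fix $k$ and $l$. Assume \eqref{atoms}, and suppose that every disk $B(z_j,r)$ is regular.
\begin{itemize}
\item[(a)] If $k\ge1$ and $\mathbf z\in\C^k$, then $D^{(k)}(\mathbf z,r)\ll n^{-\eps^2/10}$.
\item[(b)] If the $c_i$ and the atoms are real, $s:=k+l\ge1$ and $\mathbf z\in\R^k\times\C^l$, then $D^{(k,l)}(\mathbf z,r)\ll n^{-\eps^2/(50s)}$.
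\end{itemize}
\end{theorem}

\subsection{The classical ensembles}

\begin{theorem}[Two moment theorem for the classical ensembles]\label{classical}
Assume \eqref{atoms}. Conclusions (a) and (b) of Theorem \ref{general} hold in each of the following cases.
\begin{itemize}
\item[(i)] (Flat) $r=C$, and $n^\eps\le|z_j|\le\sqrt n+C$ for all $j$.
\item[(ii)] (Elliptic) $r=C$, and $n^\eps\le|z_j|\le C\sqrt n$ for all $j$.
\item[(iii)] (Kac) $r=10^{-3}\sigma$, where $1/n\le\sigma\le n^{-\eps}$ and $\sigma\le\frac1n+\big||z_j|-1\big|\le2\sigma$ for all $j$.
\end{itemize}
\end{theorem}

This contains the six two moment theorems of \cite[Section 5]{TV}. As there, the exponent in the complex case does not depend on $k$. The restriction $\eps\le1$ loses nothing, because decreasing $\eps$ weakens the hypotheses.

\begin{remark}
We have corrected two slips in the real statements of \cite{TV}. First, the normalizing factor for Kac polynomials is printed as $r^{2k+l}$, whereas the Jacobian of the rescaling is $r^{k+2l}$. Second, the dependence of the constants on $\eps$ is omitted. That dependence is necessary: if $\eps=1/\log n$, and $\xi$ equals $\pm n$ with probability $1/(2n^2)$ each and is $0$ otherwise, then $\E|\xi|^{2+\eps}=e$, but $f\equiv0$ with probability $1-O(1/n)$.
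\end{remark}

\section{Comparison of potentials, complex case}\label{sec:complex}

A \emph{potential} for $f$ at $z$ is a random function $u=\log|f|-h$ on $B(z,4)$, where $h$ is harmonic and may be random. We also allow $u\equiv-\infty$ on some event, which includes the event $f\equiv0$. Off that event, Green's formula reads
\begin{equation}\label{green}
\sum_i\varphi(\zeta_i)=\frac1{2\pi}\int u\,\Delta\varphi\qquad\text{for }\varphi\in C_c^\infty(B(z,4)).
\end{equation}

\begin{definition}[Comparable polynomials]
Fix an integer $m\ge1$ and a real $\eta>0$. Let $L:=n^\eta$, let $\delta\ge1/n$, and let $Z\subset\C$ have $O(1)$ elements. We call $f,\tilde f$ \emph{$(L,\delta)$-comparable to order $m$ on $Z$} if they have potentials $u_z,\tilde u_z$ at each $z\in Z$ with the following properties.
\begin{itemize}
\item[(P1)] With probability $1-O(n^{-m-1})$ we have $\|u_z\|_{L^1(B(z,4))}\le L$ for all $z\in Z$, and likewise for $\tilde u_z$.
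\item[(P2)] For $k\le m$, any $z_1,\dots,z_k\in Z$ (repetitions allowed) and any $w_j\in B(z_j,2)$,
\[ \E\prod_{j=1}^k\tau\big(u_{z_j}(w_j)/L^2\big)-\E\prod_{j=1}^k\tau\big(\tilde u_{z_j}(w_j)/L^2\big)=O(\delta). \]
\end{itemize}
\end{definition}

We use (P1) through the following standard fact.

\begin{lemma}\label{Lp}
If a potential satisfies $\|u\|_{L^1(B(z,4))}\le L$, then $N_{B(z,3)}(f)\ll L$, and $\|u\|_{L^p(B(z,2))}\ll L$ for each fixed $1\le p<\infty$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{green} to a bump function equal to $1$ on $B(z,3)$. It follows that $u(w)-\sum_{\zeta_i\in B(z,3)}\log|w-\zeta_i|$ has $L^1$ norm $O(L)$ on $B(z,3)$. This function is harmonic there, so it is $O(L)$ on $B(z,2)$ by the mean value property. Finally, each of the $O(L)$ logarithms has $L^p$ norm $O(1)$ on $B(z,2)$.
\end{proof}

\begin{proposition}[Complex comparison]\label{cc}
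Let $f,\tilde f$ be $(L,\delta)$-comparable to order $m$ on $Z$. Let $k\le m$ and $z_1,\dots,z_k\in Z$, and let $G$ be smooth with compact support in $\prod_jB(z_j,2)$. Then
\[ \E S_f(G)-\E S_{\tilde f}(G)\ll L^{2k}\delta\,\|G\|_{C^{2k}}. \]
\end{proposition}

\begin{proof}
Normalize $\|G\|_{C^{2k}}=1$. Let $S^*_f(G)$ be the sum defining $S_f(G)$, but taken over all $k$-tuples of indices. Sorting tuples according to which indices coincide shows that $S^*_f(G)-S_f(G)$ is a sum of $O(1)$ terms $S_f(G')$, where $G'$ is the restriction of $G$ to a diagonal and has fewer variables. By induction on $k$, it is enough to prove the estimate for $S^*$.

Write $u_j:=u_{z_j}$ and $H:=(2\pi)^{-k}\Delta_{w_1}\cdots\Delta_{w_k}G$, so that $H=O(1)$. On the event in (P1), applying \eqref{green} in each variable gives
\[ S_f^*(G)=\int H(\mathbf w)\prod_{j=1}^ku_j(w_j)\,d\mathbf w. \]
Let $X_f$ be the same integral with $u_j$ replaced by its truncation $v_j:=L^2\tau(u_j/L^2)$. We have $|v_j|\le|u_j|$ and
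\[ |u_j-v_j|\le|u_j|1_{|u_j|>L^2}\le L^{2-2p}|u_j|^p. \]
So on the event in (P1), Lemma \ref{Lp} gives $\|u_j-v_j\|_{L^1(B(z_j,2))}\ll L^{2-p}$. Replacing one factor at a time and taking $p:=k+1+1/\eta$, we find on this event that
\[ S^*_f(G)-X_f\ll L^{k-1}L^{2-p}=1/n. \]
Off this event we use the bounds $S_f^*(G)\ll n^k$ and $X_f\ll L^{2k}$. Thus $\E S_f^*(G)=\E X_f+O(L^{2k}/n)$, and the same holds for $\tilde f$. By Fubini's theorem and (P2), $\E X_f-\E X_{\tilde f}\ll L^{2k}\delta$.
\end{proof}

\section{Comparison of potentials, real case}\label{sec:real}

A smooth test function can separate the real zeroes from the others, unless some non-real zero is very close to the axis. For $0<\gamma\le1/20$, let $p_\gamma(f)$ be the probability that $f$ has a zero $\zeta\in\bigcup_{z\in Z}B(z,3/2)$ with $0<\Im\zeta\le\gamma$.

\begin{proposition}[Real comparison]\label{rc}
Let $f,\tilde f$ have real coefficients and be $(L,\delta)$-comparable to order $m$ on a set $Z$ that is closed under conjugation. Let $1\le s:=k+l\le m$, and let $\mathbf z\in\R^k\times\C^l$ have entries in $Z$. Then
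\[ D^{(k,l)}(\mathbf z,1)\ll\gamma^{-2s}L^{2s}\delta+L^s\big(p_\gamma(f)+p_\gamma(\tilde f)\big). \]
\end{proposition}

\begin{proof}
Let $G$ be supported in $\{\max_j|w_j-z_j|\le1\}$ with $\|G\|_{C^{2s}}\le1$. Conjugating some of the variables and centres, we see that it is enough to treat the part $T^+_f(G)$ of $T_f(G)$ in which all signs are $+$. Put $\chi_+(t):=(1-\chi(t))1_{t>0}$, which is smooth, and define on $\C^s$
\[ G^\sharp(\mathbf w):=G(\Re w_1,\dots,\Re w_k,w_{k+1},\dots,w_s)\prod_{j\le k}\chi\Big(\frac{3\Im w_j}\gamma\Big)\prod_{j>k}\chi_+\Big(\frac{3\Im w_j}\gamma\Big). \]
Suppose that the event defining $p_\gamma(f)$ does not occur. Since the zeroes are symmetric about $\R$, the cutoffs then select exactly the real zeroes in the first $k$ variables and the upper half-plane zeroes in the others. Hence $T_f^+(G)=S_f(G^\sharp)$.

In all cases both sums are $O(\prod_jN_{B(z_j,2)}(f))$. This is at most $O(n^s)$, and it is $O(L^s)$ on the event in (P1), by Lemma \ref{Lp}. Therefore
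\[ \E T^+_f(G)=\E S_f(G^\sharp)+O\big(L^sp_\gamma(f)+1/n\big), \]
and likewise for $\tilde f$. Now apply Proposition \ref{cc}, noting that $\|G^\sharp\|_{C^{2s}}\ll\gamma^{-2s}$.
\end{proof}

\section{Proof of the replacement principle}\label{sec:repproof}

After a dilation and a change of $C$, we may assume that $r_0=1$. For Theorem \ref{rep}, let $Z$ be the set of centres and $m:=k$. For Theorem \ref{rep-real}, let $Z$ consist of the centres and their conjugates, and let $m:=s+1$. The hypotheses extend to the conjugate centres because a real polynomial $g$ satisfies $g(\bar w)=\overline{g(w)}$. In both cases $A\ge m+2$. Put
\[ L:=n^{2/A},\qquad\delta:=n^{-\alpha}. \]

\begin{lemma}
Under (i)--(iii), $f$ and $\tilde f$ are $(L,\delta)$-comparable to order $m$ on $Z$.
\end{lemma}

\begin{proof}
As in \cite{TV}, we suppress the distant zeroes by subtracting an affine function. Fix $z\in Z$. For $a\in B(z,1)$, consider the three nodes $a$, $a+1$, $a+\sqrt{-1}$. The values of $a$ for which some node is within $n^{-A}$ of a zero of $f$ cover an area $O(n^{1-2A})$. By Fubini's theorem, we can choose a deterministic $a$ for which this happens with probability $O(n^{1-2A})$, both for $f$ and for $\tilde f$.

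Let $\Lambda\phi$ be the real-affine function that agrees with $\phi$ at the nodes. Set $u_z:=\log|f|-\Lambda\log|f|$, or $u_z\equiv-\infty$ if $f$ vanishes at a node, and define $\tilde u_z$ in the same way. The product in (P2) is then a smooth function of at most $4m$ values of $\log|f|$, and its derivatives up to order $a_0$ are $O(1)$. So (P2) follows from (iii).

For (P1), we may assume by (i) and the choice of $a$ that $f\not\equiv0$ and that no zero is within $n^{-A}$ of a node. Then $u_z=\sum_i(\ell_i-\Lambda\ell_i)$, where $\ell_i(w):=\log|w-\zeta_i|$. If $|\zeta_i-z|<8$, the $i$-th term has $L^1$ norm $O(\log n)$ on $B(z,4)$. Otherwise, by Taylor's theorem, $\ell_i$ is within $O(|\zeta_i-z|^{-2})$ of an affine function on $B(z,4)$. Since $\Lambda$ fixes affine functions, the $i$-th term is then $O(|\zeta_i-z|^{-2})$. Thus
\[ \|u_z\|_{L^1(B(z,4))}\ll\log n\sum_i\frac1{1+|\zeta_i-z|^2}. \]
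Zeroes at distance at least $\sqrt n$ from $z$ contribute at most $1$ to the sum. For the rest, apply (ii) at the radii $r=1,2,4,\dots$ up to $2\sqrt n$. With probability $1-O(n^{-A}\log n)$, the right-hand side is $O(n^{1/A}\log^2n)=o(L)$. The same applies to $\tilde f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Proposition \ref{cc} gives $D^{(k)}(\mathbf z,1)\ll n^{4k/A-\alpha}$, and $4k/A\le\alpha/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep-real}]
Let $\gamma:=\delta^{1/(2s+3)}$. Following \cite{TV}, we transfer repulsion from $\tilde f$ to $f$ with a two-point statistic. For $z\in Z$, take a bump function $\varphi$ equal to $1$ on $B(z,3/2)$ and supported in $B(z,7/4)$, and set
\[ \Psi_z(w,w'):=\varphi(w)\,\chi(\Im w/\gamma)\,\chi(|w-w'|/\gamma)\ge0. \]
If $\zeta\in B(z,3/2)$ and $0<\Im\zeta\le\gamma$, then $\Psi_z(\zeta,\bar\zeta)=1$. Hence $p_\gamma(g)\le\sum_{z\in Z}\E S_g(\Psi_z)$ for $g=f,\tilde f$.

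If $S_{\tilde f}(\Psi_z)\ne0$, then $B(z,2)$ contains either a non-real zero of $\tilde f$ within $6\gamma$ of $\R$, or two real zeroes within $3\gamma$ of each other. By (iv), this has probability $O(\gamma)$. So (P1) and Lemma \ref{Lp} give $\E S_{\tilde f}(\Psi_z)\ll\gamma L^2+1/n$. As $\|\Psi_z\|_{C^4}\ll\gamma^{-4}$, Proposition \ref{cc} yields
\[ p_\gamma(f)+p_\gamma(\tilde f)\ll\gamma L^2+\gamma^{-4}L^4\delta. \]
We insert this in Proposition \ref{rc} and use $A\ge600s^2/\alpha$ to conclude that
\[ D^{(k,l)}(\mathbf z,1)\ll L^{6s}\big(\gamma+\gamma^{-2s-2}\delta\big)\ll L^{6s}\gamma\le n^{\frac\alpha{50s}-\frac\alpha{5s}}\le n^{-\frac\alpha{6s}}.\qedhere \]
\end{proof}

\section{Assumption verification: proof of Theorem \ref{general}}\label{sec:verify}

Replacing $c_i$ by $c_ir^i$ and $z_j$ by $z_j/r$, we may assume that $r=1$. Let $Z$ consist of the centres and their conjugates. Regularity is preserved by conjugation, so $B(z,1)$ is regular for every $z\in Z$; in particular $|z|\le n^C$.

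For $z\in Z$, write the function $h$ of Definition \ref{regular} as $\Re g_z$, with $g_z$ holomorphic on $B(z,6)$. Set
\[ Y_z:=e^{-g_z}f,\qquad u_z:=\log|Y_z|,\qquad M_z:=\sup_{B(z,5)}|Y_z|, \]
and define $\tilde Y_z,\tilde u_z$ from $\tilde f$ using the same $g_z$. Every bound proved below for $f$ also holds for $\tilde f$. By \eqref{reg}, $\E|Y_z(w)|^2\asymp1$ on $B(z,6)$. The mean value inequality therefore gives
\begin{equation}\label{sup}
\E M_z^2\ll\E\int_{B(z,6)}|Y_z|^2\ll1.
\end{equation}
We shall verify (P1) and (P2) for all fixed $m$ and $\eta$, with
\[ \delta:=n^{-\eps^2/8}. \]

\subsection{Anti-concentration by interpolation}

\begin{lemma}[Interpolation lemma]\label{interp}
Let $z\in Z$. With overwhelming probability, some $w\in B(z,1/2)$ satisfies $|f(w)|\ge e^{-\log^4n}V(w)^{1/2}$.
\end{lemma}

\begin{proof}
For any $b\in\C$, H\"older's inequality and \eqref{atoms} give
\[ \tfrac34(1+|b|^2)\le\E|\xi-b|^21_{|\xi-b|>1/2}\ll(1+|b|^2)\,\P(|\xi-b|>1/2)^{\eps/(2+\eps)}. \]
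So there is a fixed $q<1$ such that $\P(|\xi-b|\le1/2)\le q$ for all $b$.

Let $d:=\lceil\log^2n\rceil$, and let $I$ be a set of $d$ indices for which $|c_iz^i|$ is largest. By \eqref{reg}, these indices account for at most half of $V(z)$. Hence some index outside $I$, and so every index in $I$, satisfies
\begin{equation}\label{large}
|c_iz^i|^2\ge V(z)/(2n).
\end{equation}

Put $\theta:=n^{-C-2}$ and $\omega:=e^{\sqrt{-1}\theta}$. The points $z\omega^t$ with $0\le t<d$ lie in $B(z,1/2)$, and $V(z\omega^t)=V(z)$. For $i\in I$, form the Lagrange polynomial
\[ P_i(X):=\prod_{j\in I\setminus\{i\}}\frac{X-\omega^j}{\omega^i-\omega^j}=\sum_{t=0}^{d-1}p_{i,t}X^t. \]
The numbers $1,\omega,\dots,\omega^n$ are $\theta/2$-separated, so $\sum_t|p_{i,t}|\le(4/\theta)^d=e^{O(\log^3n)}$. Since $P_i(\omega^j)=1_{i=j}$ for $j\in I$, we have
\begin{equation}\label{key}
\sum_{t=0}^{d-1}p_{i,t}f(z\omega^t)=\sum_{j=0}^nc_j\xi_jz^jP_i(\omega^j)=c_iz^i(\xi_i-b_i),
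\end{equation}
where $b_i$ depends only on $(\xi_j)_{j\notin I}$.

Suppose that $|f(z\omega^t)|<e^{-\log^4n}V(z)^{1/2}$ for all $0\le t<d$. Then \eqref{large} and \eqref{key} force $|\xi_i-b_i|\le1/2$ for every $i\in I$. Conditionally on $(\xi_j)_{j\notin I}$, these $d$ events are independent. So they all occur with probability at most $q^d\le q^{\log^2n}$.
\end{proof}

\begin{proof}[Proof of (P1)]
By \eqref{sup}, \eqref{reg} and Lemma \ref{interp}, with overwhelming probability we have $u_z\le\log^2n$ on $B(z,5)$ and $u_z(w)\ge-\log^4n-O(1)$ for some $w\in B(z,1/2)$. The function $\log^2n-u_z$ is then non-negative and superharmonic on $B(z,5)$. Its average over $B(w,9/2)$ is at most its value at $w$, which is $O(\log^4n)$. This disk contains $B(z,4)$, so $\|u_z\|_{L^1(B(z,4))}\ll\log^4n=o(n^\eta)$.
\end{proof}

\subsection{Comparability of log-magnitudes}

Let $k\le m$, $z_1,\dots,z_k\in Z$ and $w_j\in B(z_j,2)$. Write $\mathbf Y:=(Y_{z_j}(w_j))_{j\le k}$, and define $\tilde{\mathbf Y}$ similarly.

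\begin{lemma}[Lindeberg swapping]\label{swap}
For smooth $\Psi:\C^k\to\C$, we have $\E\Psi(\mathbf Y)-\E\Psi(\tilde{\mathbf Y})\ll\delta^4\|\Psi\|_{C^3}$.
\end{lemma}

\begin{proof}
We have $\mathbf Y=\sum_i\xi_i\mathbf y_i$ for deterministic vectors $\mathbf y_i$. By \eqref{reg}, these satisfy $\sum_i|\mathbf y_i|^2\ll1$ and $\max_i|\mathbf y_i|\ll n^{-\eps/2}$. Take the $\tilde\xi_i$ independent of the $\xi_i$, and exchange $\xi_i$ for $\tilde\xi_i$ one index at a time. At step $i$, expand $\Psi$ to second order about the sum of the other terms. By \eqref{atoms} and independence, the Taylor polynomial has the same expectation for both atoms. The remainder is
\[ \ll\|\Psi\|_{C^3}\min(|\xi_i\mathbf y_i|^2,|\xi_i\mathbf y_i|^3)\le\|\Psi\|_{C^3}|\xi_i\mathbf y_i|^{2+\eps}, \]
and similarly for $\tilde\xi_i$. The claim follows because $\sum_i|\mathbf y_i|^{2+\eps}\ll n^{-\eps^2/2}=\delta^4$.
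\end{proof}

One consequence is the small ball bound
\begin{equation}\label{ball}
\P(|Y_z(w)|\le t)\ll t\qquad\text{for }z\in Z,\ w\in B(z,2),\ \delta\le t\le1.
\end{equation}
Indeed, for a gaussian atom this holds for all $t>0$, because the real or the imaginary part of $Y_z(w)$ is a gaussian of variance $\gg1$. For a general atom, compare with the gaussian atom whose real and imaginary parts have the same covariance matrix. Lemma \ref{swap} with $\Psi(y)=\chi(|y|/t)$ shows that this costs $O(\delta^4t^{-3})=O(t)$.

\begin{proof}[Proof of (P2)]
Let
\[ \Psi(y_1,\dots,y_k):=\prod_{j=1}^k\tau\big(L^{-2}\log|y_j|\big)\big(1-\chi(|y_j|/\delta)\big). \]
The $j$-th factor vanishes for $|y_j|\le2\delta$, and its derivatives of order $a\le3$ are $O(\delta^{-a})$. Thus $\|\Psi\|_{C^3}\ll\delta^{-3}$, and Lemma \ref{swap} gives $\E\Psi(\mathbf Y)-\E\Psi(\tilde{\mathbf Y})\ll\delta$. The product in (P2) is bounded, and it equals $\Psi(\mathbf Y)$ unless $|Y_{z_j}(w_j)|\le3\delta$ for some $j$. By \eqref{ball}, that has probability $O(\delta)$.
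\end{proof}

Part (a) of Theorem \ref{general} now follows from Proposition \ref{cc}, with $m:=k$ and $\eta:=\eps^2/(80k)$.

\subsection{Repulsion from the real axis}

\begin{lemma}[Repulsion]\label{repulsion}
If $f$ has real coefficients and $\delta^{2/3}\le\gamma\le1/20$, then $p_\gamma(f)\ll\gamma^{1/2}$.
\end{lemma}

\begin{proof}
Let $z\in Z$, and suppose that $\zeta\in B(z,3/2)$ is a zero with $0<\Im\zeta\le\gamma$. Choose $x\in\gamma\Z$ within $\gamma$ of $\Re\zeta$. The points $\zeta,\bar\zeta,x$ all lie in $B(z,2)$. The function $Y_z(w)/((w-\zeta)(w-\bar\zeta))$ is holomorphic on $B(z,6)$, and its modulus is at most $M_z/4$ on the circle $|w-z|=4$. By the maximum principle, $|Y_z(x)|\le\gamma^2M_z$.

Thus either $M_z>\gamma^{-1/2}$, or $|Y_z(x)|\le\gamma^{3/2}$ at one of the $O(1/\gamma)$ points of $\gamma\Z\cap B(z,2)$. By \eqref{sup} and \eqref{ball}, the probability of this is $O(\gamma+\gamma^{-1}\gamma^{3/2})$.
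\end{proof}

To prove part (b), apply Proposition \ref{rc} with $m:=s$ and $\gamma:=\delta^{1/(2s+1)}$. Together with Lemma \ref{repulsion}, it gives
\[ D^{(k,l)}(\mathbf z,1)\ll L^{2s}\gamma^{1/2}\le n^{2s\eta-\eps^2/(48s)}. \]
Taking $\eta$ small completes the proof of Theorem \ref{general}. \qed

\section{Universality for the classical ensembles}\label{sec:classical}

To prove Theorem \ref{classical}, it remains to check that $B(z,r)$ is regular for each centre $z$, with a larger constant in place of $C$. In all three cases $r\ge n^{-2}|z|$, so only \eqref{reg} is at issue. Throughout, $w\in B(z,6r)$. We use the standard consequence of Stirling's formula that a Poisson or binomial variable of variance $v$ takes each value with probability $O(v^{-1/2})$.

\subsection{Flat polynomials}

Let $X$ be Poisson with mean $|w|^2$. Then $|c_iw^i|^2=e^{|w|^2}\P(X=i)$ and $V(w)=e^{|w|^2}\P(X\le n)$. The probability $\P(X\le n)$ decreases with the mean, and $|w|^2\le n+O(\sqrt n)$, so the central limit theorem gives $\P(X\le n)\gg1$. Hence $V(w)\asymp e^{|w|^2}\asymp e^{2h(w)}$ for the affine function $h(w):=\frac12(|w|^2-|w-z|^2)$. Moreover $|c_iw^i|^2/V(w)\ll1/|w|\ll n^{-\eps}$.

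\subsection{Elliptic polynomials}

Here $\frac12\log V(w)=\frac n2\log(1+|w|^2/n)$ has second derivatives $O(1)$, so we may take $h$ to be its first-order Taylor polynomial at $z$. The ratios $|c_iw^i|^2/V(w)$ are the point probabilities of a binomial law with $n$ trials and success probability $|w|^2/(n+|w|^2)$. Its variance is $|w|^2(1+|w|^2/n)^{-2}\gg n^{2\eps}$, so the ratios are $O(n^{-\eps})$.

\subsection{Kac polynomials}

Put $\lambda:=-\log|w|$ if $|z|\le1$, and $\lambda:=\log|w|$ if $|z|>1$. Since $\log|w|=|w|-1+O(\sigma^2)$, the hypothesis on $z$ gives $\sigma/4-1/n\le\lambda\le4\sigma$. It follows that $e^{-2\lambda i}\ll e^{-\sigma i/2}$ for $0\le i\le n$, and that $e^{-2\lambda i}\gg1$ for $0\le i\le1/\sigma$. As $1/\sigma\le n$, we obtain
\[ \sum_{i=0}^ne^{-2\lambda i}\asymp1/\sigma,\qquad\max_{0\le i\le n}e^{-2\lambda i}\ll1. \]
If $|z|\le1$, then $|w|^{2i}=e^{-2\lambda i}$, and we take $h:=-\frac12\log\sigma$. If $|z|>1$, then $|w|^{2i}=|w|^{2n}e^{-2\lambda(n-i)}$, and we take $h(w):=n\log|w|-\frac12\log\sigma$. In both cases $V(w)\asymp e^{2h(w)}$ and $|w|^{2i}/V(w)\ll\sigma\le n^{-\eps}$. This completes the proof of Theorem \ref{classical}. \qed

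\end{document}
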